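# Convex penalties for overlapping models.

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every finite class of semialgebraic models in a regular exponential family can be learned by a single convex program. For each such class there is a penalty, depending on neither the data nor the sample size, that makes the penalized negative log-likelihood strictly convex and has the following property: with probability tending to one, the minimizer lies in exactly the same models as the true parameter. This holds at every parameter value, with no irrepresentability condition, however singular or tangent the models may be. For scale-invariant Gaussian and discrete models the penalty is itself convex, and for cones of normal means it can be a norm.

In particular, Bayesian networks and ancestral graphs admit a consistent convex analogue of the graphical lasso, contrary to a conclusion drawn by Evans (2020). The general result is an existence theorem. For Gaussian networks of bounded in-degree we also give an explicit convex program of polynomial size, which under strong faithfulness returns the maximum likelihood estimate for the true graph.

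## 1 Introduction

The lasso chooses a model by solving one convex problem. Its penalty has a cusp along each candidate model, so the solution can fall exactly on that model. For which classes of models is such a method possible?

Evans (2020) argued that local geometry rules out many important classes. Two models *overlap* at a point if some direction is tangent to both but not to their intersection. Evans proved that two models overlapping at a relative interior point cannot both be made convex by a reparameterization, and that Bayesian network models overlap. He concluded that no convex procedure resembling the graphical lasso can learn them.

We prove that a consistent convex procedure exists for every semialgebraic class. Evans's geometric results are unaffected, since selection does not require the models themselves to be convex.

**Example 1.1.** We estimate a bivariate normal mean with identity covariance, using Evans's models $\mathcal M_1:\theta_2=0$ and $\mathcal M_2:\theta_2=\theta_1^2$. The function
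$$|\theta_2|+|\theta_2-\theta_1^2|+\theta_1^2$$
is convex and has a cusp on both curves. It does not select consistently, however. It is constant on vertical segments between the curves, so at $(t,0)$ with $t\ne0$ it selects $\mathcal M_1$ with limiting probability $1/2$.

The remedy is to stop the cusp on one set from pushing the estimate off another. The norm $(\theta_1^2+2\theta_2^2)^{1/2}$ has a cusp at the origin, and elsewhere its gradient is tangent to both curves. Very weak cusps along the four branches are then enough to hold the estimate on them. Our main task is to do this for arbitrary singularities in any dimension.

### 1.1 Background and Prior Work

Standard convex penalties select consistently on only part of the parameter space. This is known for the lasso (Zhao and Yu, 2006), the graphical lasso (Meinshausen, 2008) and the nuclear norm (Bach, 2008). The closest general result is that of Vaiter et al. (2018). Building on the partial smoothness of Lewis (2002), they give an almost necessary and sufficient irrepresentability condition for a *given* penalty at a *given* parameter. We solve the converse problem, in which the models are prescribed and the penalty must work everywhere.

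Irrepresentability can also be avoided by making the penalty depend on a preliminary estimate (Zou, 2006), or by using a non-convex penalty whose shape changes with the sample size (Fan and Li, 2001; Zhang, 2010). Our general theorem does neither. The explicit program in Section 4 borrows from the second approach the idea of offsetting a penalty's concavity against the curvature of the loss.

For Bayesian networks, convex methods have assumed a known ordering (Shojaie and Michailidis, 2010) or rounded a relaxation (Guo and Schuurmans, 2006). Continuous methods for an unknown ordering solve non-convex problems (Aragam and Zhou, 2015; Zheng et al., 2018; Deng et al., 2026). Consistent selection by repeated testing, or by search over graphs, is of course well established (Spirtes et al., 2000).

### 1.2 Contribution

Section 2 reduces consistency to a geometric property of the penalty. Section 3 contains the main results: Theorem 3.3 gives a convex program for any class, and Theorem 3.4 gives convex penalties for scale-invariant classes. Section 4 treats graphical models. Section 5 covers other classes, and shows that neither analyticity nor scale invariance can simply be dropped. Section 6 is a discussion. The geometric construction, which is the bulk of the proof, is in the Appendix.

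## 2 Models and Penalties

Consider a regular minimal exponential family with natural parameter space $\Theta\subseteq\mathbb R^k$, cumulant function $A$ and Fisher information $I=\nabla^2A$. Orthogonality and gradients on $\Theta$ refer to the metric $I$, except that $\nabla$ always denotes the ordinary derivative.

A *model class* is a finite family $(\mathcal M_i)$ of subanalytic subsets of $\Theta$ (Bierstone and Milman, 1988). Any set that is semialgebraic in the natural or mean parameters qualifies. The *pattern* of $\theta$ is $\{i:\theta\in\mathcal M_i\}$. Given the mean $\bar T_n$ of the sufficient statistic in a sample of size $n$, let
$$\hat\theta_n=\arg\min_{\theta\in\Theta}\{A(\theta)-\theta^T\bar T_n+\lambda_nR(\theta)\}.\tag{1}$$

**Definition 2.1.** The penalty $R$ is *consistent* for the class if the following holds for every true $\theta\in\Theta$ and every sequence with $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$. With probability tending to one, $\hat\theta_n$ exists, is unique, and has the same pattern as $\theta$.

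Submanifolds below are at least $C^2$.

**Definition 2.2.** Let $S$ be a submanifold containing $\theta$, with normal space $\mathcal N$ at $\theta$. We call $R$ *sharp along $S$ at $\theta$* if, for some $c>0$,
$$R(s+\nu)-R(s)\ge c|\nu|$$
for all $s\in S$ near $\theta$ and all small $\nu\in\mathcal N$.

The next lemma is a version of the identification arguments of Lewis (2002) and Vaiter et al. (2018).

**Lemma 2.3.** *Suppose that $A/2+R$ is convex and that $R$ is sharp along $S$ at $\theta$. There is $\varepsilon>0$ such that, if $0<\lambda\le\varepsilon$ and $|t-\nabla A(\theta)|\le\varepsilon\lambda$, then $A(\cdot)-t^T(\cdot)+\lambda R(\cdot)$ has a unique minimizer. It lies in $S$, within $O(\lambda)$ of $\theta$.*

*Proof.* The objective is strictly convex for $\lambda\le1$, and $R$ is locally Lipschitz. On the sphere of radius $M\lambda$ about $\theta$, the objective exceeds its value at $\theta$ by at least $(c_1M^2-c_2M)\lambda^2$. Fixing $M$ large gives a minimizer inside the sphere.

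Write the minimizer as $s+\nu$, with $s\in S$, $\nu\in\mathcal N$ and $s-\theta=O(\lambda)$. The vector $s-\theta$ is within $O(\lambda^2)$ of the tangent space at $\theta$, so
$$\nu^T(\nabla A(s)-t)=\nu^TI(\theta)(s-\theta)+O(\varepsilon\lambda|\nu|)=O(\varepsilon\lambda|\nu|).$$
By convexity of $A$, the objective at $s+\nu$ exceeds that at $s$ by at least $\{c-O(\varepsilon)\}\lambda|\nu|$. Hence $\nu=0$ when $\varepsilon$ is small. ∎

Since $\bar T_n-\nabla A(\theta)=O_p(n^{-1/2})$, it suffices to partition $\Theta$ into manifolds on which the pattern is locally constant, and to find one penalty that is sharp along all of them.

## 3 Existence of Consistent Penalties

A function $f$ is *semiconvex* if locally $f+C|\cdot|^2$ is convex for some $C$. It is $C^{1,1}$ if it has a locally Lipschitz gradient. Semiconvex functions are locally Lipschitz. They remain semiconvex after precomposition with a smooth map or multiplication by a non-negative $C^{1,1}$ function.

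### 3.1 Cusps That Do Not Interfere

The following result puts a cusp on one set without pushing the estimate off any other.

**Proposition 3.1.** *Let $\mathcal A$ be a finite family of bounded subanalytic submanifolds of $\mathbb R^N$, and let $Z$ be a compact subanalytic set of dimension at most $j<N$. There is a compact subanalytic $B\subseteq Z$ of dimension less than $j$ such that $Z\setminus B$ is empty or a $j$-dimensional manifold, and the following holds.*

*For each $x\in Z\setminus B$ there is a semiconvex $\varphi\ge0$, supported in any prescribed neighbourhood of $x$, such that:*

1. *$\varphi$ vanishes on $Z$ and is $C^1$ off $Z$;*
2. *$\varphi\ge\frac12\operatorname{dist}(\cdot,Z)$ near $x$;*
3. *off $Z$, the field $\nabla\varphi$ is tangent to every member of $\mathcal A$.*

*Proof.* See Appendix A. ∎

**Lemma 3.2.** *Let $\Omega$ be an analytic Riemannian manifold of dimension $k$, with a finite family of subanalytic subsets. Then $\Omega$ has a partition into manifolds $S^0,\dots,S^k$ on which the pattern is locally constant. There are also countably many compactly supported semiconvex functions $\varphi_m\ge0$ such that, at each $\theta\in S^j$:*

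*(a) every $\varphi_m$ either vanishes on $S^j$ near $\theta$, or is $C^1$ near $\theta$ with gradient at $\theta$ tangent to $S^j$;*

*(b) near $\theta$, some $\varphi_m$ vanishes on $S^j$ and is at least a positive multiple of $\operatorname{dist}(\cdot,S^j)$.*

*Proof.* By the Janet–Cartan theorem (Janet, 1926; Cartan, 1927), every point has a neighbourhood with an analytic isometric embedding in a Euclidean space. Choose a locally finite family of compact coordinate balls inside such neighbourhoods, with interiors covering $\Omega$.

We construct decreasing closed subanalytic sets $Z^j$ of dimension at most $j$, and set $S^j=Z^j\setminus Z^{j-1}$. Take $Z^k=\Omega$, and let $Z^{k-1}$ be the union of the boundaries of the given sets.

Given $Z^j$ with $j<k$, apply Proposition 3.1 in each embedded ball. Here $Z$ is the part of $Z^j$ in the ball, and $\mathcal A$ consists of the parts of $S^{j+1},\dots,S^k$ in its interior. Let $Z^{j-1}$ be the union of the resulting sets $B$ and the boundaries, relative to $Z^j$, of the given sets. This is closed, subanalytic and of dimension less than $j$. Then $S^j$ is a manifold on which the pattern is locally constant.

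For each $x\in S^j$, pull back a function from Proposition 3.1 whose support avoids $Z^{j-1}$ and the boundary of the ball, and extend it by zero. Keep countably many of these functions, so that the neighbourhoods in property 2 cover $S^j$. This gives (b); for $j=k$ use the zero function.

Each function constructed for $S^j$ vanishes on $S^j$ and near all the lower strata. Since the embedding is isometric, its gradient is tangent to the higher strata. This gives (a). ∎

### 3.2 Convex Programs

**Theorem 3.3.** *Every model class has a consistent penalty $R$ that is bounded, Lipschitz and such that $A/2+R$ is convex. In particular, (1) is a strictly convex program for all data and all $\lambda_n\le1$.*

*Proof.* Apply Lemma 3.2 to $\Theta$ with the analytic metric $I$. Each $\varphi_m$ has compact support. So for some $C_m\ge1$ the function $\varphi_m+C_mA$ is convex, and $C_m$ bounds both $\varphi_m$ and its Lipschitz constant. Put
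$$R=\sum_{m\ge1}\varepsilon_m\varphi_m,\qquad \varepsilon_m=2^{-m-1}/C_m.$$
Then $A/2+R$ is convex.

Fix $\theta\in S^j$, and consider the contribution of each term to $R(s+\nu)-R(s)$. The term from (b) contributes at least $3c|\nu|$ for some $c>0$. Outside a finite set of indices, the Lipschitz constants sum to less than $c$. By (a), each remaining term contributes either a non-negative amount or $o(|\nu|)$ as $(s,\nu)\to(\theta,0)$. Thus $R$ is sharp along $S^j$ at $\theta$, and Lemma 2.3 applies. ∎

### 3.3 Convex Penalties

Most classes of interest are invariant under a change of scale. In that case the penalty can itself be convex.

**Theorem 3.4.** *A convex consistent penalty exists in each of the following settings.*

*(a) The data are $N(0,K^{-1})$, and the models are invariant under $K\mapsto cK$ for $c>0$. One can take $R(K)=-\log\det K+\Psi(K)$ with $\Psi$ bounded and scale-invariant.*

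*(b) The data are independent Poisson counts with log-means $\theta$, and the models are invariant under $\theta\mapsto\theta+c\mathbf 1$. The same program is consistent under multinomial sampling, with $\bar T_n$ the vector of relative frequencies.*

*(c) The data are normal with unknown mean and known non-singular covariance, and the models are cones. One can take $R$ to be a norm within any prescribed factor $1+\varepsilon$ of the Mahalanobis norm.*

*Proof.* In each case we choose a function $R_0$ and a cross-section $\Omega$ of the scaling orbits.

In (a), take $R_0=-\log\det K$ and $\Omega=\{\det K=1\}$. The metric is proportional to $\operatorname{tr}(K^{-1}\Delta K^{-1}\Delta)$, which makes $\Theta$ the Riemannian product $\mathbb R\times\Omega$.

In (b), take $R_0=A=\sum_ie^{\theta_i}$ and $\Omega=\{A=1\}$. In the coordinates $2e^{\theta_i/2}$ the metric is Euclidean, the orbits are rays, and $\Omega$ is part of a sphere.

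In (c), standardize the covariance, take $R_0=|\theta|$, and let $\Omega$ be projective space. As subsets of $\Omega$, use the images of the intersections of the models with the open coordinate hemispheres. The origin forms a separate stratum.

Apply Lemma 3.2 to $\Omega$, and lift the strata and functions along the orbits. In (b) and (c), multiply each lifted function by $R_0$. By these descriptions of the metrics, the gradient of $R_0$ points along the orbits, and properties (a) and (b) of Lemma 3.2 persist for the lifted functions $\tilde\varphi_m$.

For large $C_m$, the function $\tilde\varphi_m+C_mR_0$ is convex. In (a) and (b), local convexity holds near $\Omega$ by compactness of the support, and extends to $\Theta$ by scaling. In (c), the same argument applies on affine planes tangent to the sphere, where $|\theta|$ has positive definite Hessian. Homogeneity then gives local convexity off the origin, and continuity gives convexity. (If $k=1$, simply take $R=|\theta|$.)

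Set $R=R_0+\sum_m\varepsilon_m\tilde\varphi_m$ with positive weights decreasing fast enough. This function is convex. It is sharp along the lifted strata by the proof of Theorem 3.3, since $R_0$ has tangent gradient. In (c) it is also even and homogeneous, with $|\theta|\le R\le(1+\varepsilon)|\theta|$, so it is a norm and is sharp at the origin. Lemma 2.3 completes the proof. That lemma is deterministic, so it covers multinomial sampling too. ∎

## 4 Directed and Ancestral Graph Models

### 4.1 Learning All Conditional Independences

**Corollary 4.1.** *For each $p$ there is a convex function $R$ on the $p\times p$ positive definite matrices with the following property. For any non-singular centred Gaussian distribution, with sample covariance $\hat\Sigma$, let*
$$\hat K_n=\arg\min_{K\succ0}\{\operatorname{tr}(\hat\Sigma K)-\log\det K+\lambda_nR(K)\},$$
*where $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$. With probability tending to one, $\hat K_n$ satisfies exactly the same conditional independences as the true distribution. The analogous statement holds for strictly positive distributions on any finite contingency table.*

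*Proof.* Apply Theorem 3.4(a) or (b), with one model for each conditional independence statement. ∎

If the distribution is faithful to a directed acyclic, ancestral or chain graph, the program therefore recovers its Markov equivalence class. No ordering is supplied, and the solution is not thresholded.

### 4.2 An Explicit Program

If the penalty may depend on a threshold $\tau\in(0,1]$, there is a simple formula. Write $\rho_{ij\cdot C}$ for a partial correlation, and define
$$b_\tau(x)=|x|(1-|x|/\tau)_+^2,\qquad \Psi_\tau(K)=\max_{i,j,\;|C|\le d}b_\tau\{\rho_{ij\cdot C}(K)\}.$$
Consider the program
$$\min_{K\succ0}\Big\{\operatorname{tr}(\hat\Sigma K)-\log\det K+\frac{\tau}{48}\Psi_\tau(K)\Big\}.\tag{2}$$
Its objective and a subgradient can be evaluated in $p^{d+O(1)}$ operations.

**Theorem 4.2.** *The program (2) is strictly convex. Suppose the true distribution is Markov to a directed acyclic graph $\mathcal G$ of in-degree at most $d$, and that its correlation matrix has smallest eigenvalue at least $\mu$. Suppose also that $|\rho_{ij\cdot C}|\ge2\tau$ whenever $|C|\le d$ and $C$ does not d-separate $i$ and $j$.*

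*Then, with probability at least $1-c_0p^4/(n\mu\tau^2)$ for an absolute constant $c_0$, the solution is the maximum likelihood estimate under $\mathcal G$. On this event, its vanishing partial correlations of order at most $d$ are exactly those implied by $\mathcal G$, and so determine the equivalence class.*

*Proof. Convexity.* Let $\|\Delta\|_K=\|K^{-1/2}\Delta K^{-1/2}\|_F$, whose square is the second derivative of $-\log\det$ in direction $\Delta$. We differentiate along $K+t\Delta$ with $-K\preceq\Delta\preceq K$, which holds whenever $\|\Delta\|_K\le1$.

Put $a=\{i,j\}$, let $D$ be the complement of $a\cup C$, and set $W=K_{aa}-K_{aD}K_{DD}^{-1}K_{Da}$. Then $\rho_{ij\cdot C}=-W_{12}m$, where $m=(W_{11}W_{22})^{-1/2}$. Let $U$ be the $p\times2$ matrix with blocks $\mathrm{Id}$, $-K_{DD}^{-1}K_{Da}$ and $0$ on $a$, $D$ and $C$. We have
$$W=U^TKU,\qquad W'=U^T\Delta U,\qquad W''=-2U^T\Delta_{\cdot D}K_{DD}^{-1}\Delta_{D\cdot}U.$$
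Hence $-W\preceq W'\preceq W$ and $-2W\preceq W''\preceq0$.

Rescale so that $W_{11}=W_{22}=1$ at $t=0$. The entries of $W'$ and $W''$ are then at most $1$ and $2$ in absolute value, so $|m'|\le1$ and $|m''|\le4$. It follows that $|\rho'|\le2$ and $|\rho''|\le8$.

Now $|b_\tau'|\le1$, and $b_\tau''\ge-4/\tau$ as a distribution. So each $b_\tau(\rho_{ij\cdot C})-(24/\tau)\log\det K$ is convex, as is their maximum. The objective in (2) is therefore a convex function plus $-\frac12\log\det K$.

*Recovery.* Let $K_*$ be the true precision matrix, and put $\varepsilon=\|K_*^{1/2}\hat\Sigma K_*^{1/2}-\mathrm{Id}\|_F$. Since $\mathbb E\varepsilon^2=p(p+1)/n$, Markov's inequality gives $\varepsilon\le c\tau\sqrt\mu/p$ with the stated probability, for a small absolute constant $c$.

Let $\mathcal L$ be the unpenalized objective and $\tilde K$ its minimizer under $\mathcal G$. The difference $\mathcal L(K)-\mathcal L(\hat\Sigma^{-1})$ is the sum of $e-1-\log e$ over the eigenvalues $e$ of $\hat\Sigma K$. It is $O(\varepsilon^2)$ at $K_*$, and hence also at $\tilde K$. Thus the derivative of $\mathcal L$ at $\tilde K$ is $O(\varepsilon)$ in the norm dual to $\|\cdot\|_{\tilde K}$, and
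$$\{1-O(\varepsilon)\}K_*\preceq\tilde K\preceq\{1+O(\varepsilon)\}K_*.$$
By the bound on $\rho'$, the partial correlations of $\tilde K$ and $K_*$ differ by less than $\tau$. So $\tilde K$ has the claimed zeros, and $\Psi_\tau(\tilde K)=0$.

For $K$ near $\tilde K$, let $K^{\mathcal G}$ be the member of the model with the same conditional distribution of each variable given its parents. Fix a topological order, and let $R_j$ be the multiple partial correlation of variable $j$ with its earlier non-parents, given its parents. The chain rule gives
$$2\,\mathrm{KL}(K\,\|\,K^{\mathcal G})=-\sum_j\log(1-R_j^2).$$

Near $\tilde K$, all conditional correlation matrices have eigenvalues at least $\mu/2$. Also $|\rho_{ij\cdot\mathrm{pa}(j)}|\le2\Psi_\tau(K)$ for every earlier non-parent $i$. Hence $R_j^2\le8p\Psi_\tau(K)^2/\mu$. The divergence equals $(\frac14+o(1))\|K-K^{\mathcal G}\|_{\tilde K}^2$, so
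$$\|K-K^{\mathcal G}\|_{\tilde K}=O(p\mu^{-1/2})\,\Psi_\tau(K).$$
Consequently, for $c$ small enough,
$$\mathcal L(K)\ge\mathcal L(K^{\mathcal G})-O(\varepsilon p\mu^{-1/2})\Psi_\tau(K)\ge\mathcal L(\tilde K)-\tfrac{\tau}{48}\Psi_\tau(K).$$
Thus $\tilde K$ is a local minimizer of (2), and by convexity the global one. ∎

For fixed $p$ and $\mu$, it suffices that $\sqrt n\,\tau\to\infty$. Consider choosing between $X\to Z\leftarrow Y$ and $X\to Z\to Y$ when both edges have strength $\rho$. We can take $\tau$ of order $\rho^2$, so (2) succeeds when $n^{1/4}\rho\to\infty$. This matches the lower bound of Evans (2020, Corollary 2.11).

## 5 Other Classes of Model

By the Tarski–Seidenberg theorem, Theorem 3.4 also covers factor analysis, linear structural equation models with cycles or correlated errors, and discrete networks with finite hidden variables. Part (c) covers the rank of a tensor and the non-negative rank of a matrix. Applied to sign patterns, it shows that each positive definite Gram matrix has a norm that is sign consistent for every regression vector.

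We now give two limits to the theory. Both concern a normal mean with identity covariance, for which $\hat\theta_n=x$ exactly when $\bar T_n\in x+\lambda_n\partial R(x)$. If $x$ is isolated among points with its pattern, consistency at $x$ forces $0$ to be interior to $\partial R(x)$. Otherwise this convex set lies in a half-space bounded by a hyperplane through zero, and $P(\hat\theta_n=x)\le1/2$.

**Example 5.1.** The class $\{0\},\{1\}$ on the real line has no convex consistent penalty, since both points would be strict minimizers of it. So without further assumptions, Theorem 3.3 cannot assert that $R$ is convex.

**Example 5.2.** Evans (2020, Remark 2.7) notes that the $C^\infty$ curves
$$\theta_2=0\qquad\text{and}\qquad\theta_2=e^{-1/\theta_1^2}\sin(1/\theta_1^2)$$
do not overlap at the origin. Nevertheless, no penalty with $R+C|\theta|^2/2$ convex is consistent for them.

Their intersection $E$ consists of the origin and the isolated points $(\pm(m\pi)^{-1/2},0)$. Consistency would give $0\in\partial R(x')$ at each isolated point $x'$. Then
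$$g^T(x'-x)\le C|x'-x|^2\qquad\text{for all }x\in E,\ g\in\partial R(x).$$
Take $x'$ to be a neighbour of $x$ in $E$, or let $x'\to0$ from either side if $x=0$. We see that $\hat\theta_n$ can be a point of $E$ near zero only if the first coordinate of $\bar T_n$ is zero, or lies within a fraction $C\lambda_n$ of either end of a gap of $E$.

Within $[-M/\sqrt n,M/\sqrt n]$, these values have measure $O(\lambda_nM/\sqrt n)$. Hence $P(\hat\theta_n\in E)\to0$ at $\theta=0$, contradicting consistency there.

## 6 Discussion

Overlap does not prevent convex model selection, and neither does any other feature of a finite semialgebraic class. Oscillation can prevent it, as Example 5.2 shows.

Theorems 3.3 and 3.4 are pointwise statements in fixed dimension, so they respect Evans's lower bounds on power. We do not claim that their penalties can be evaluated efficiently, so there is no conflict with the hardness of score optimization (Chickering, 1996).

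Theorem 4.2 is explicit, but it assumes strong faithfulness, which is restrictive (Uhler et al., 2013). Its dependence on $p$ is also worse than that of the PC algorithm (Kalisch and Bühlmann, 2007). We leave open whether a tractable convex program can learn Bayesian networks when $p$ greatly exceeds $n$.

## A Proof of Proposition 3.1

We first build a function that behaves like $\frac12r^2\log(1/r)$ at distance $r$ from $Z$ and has gradient tangent to every stratum. Tangency is obtained by corrections with bounded Hessians, and the logarithm supplies enough convexity to absorb them. We then transform this function into a cusp.

### A.1 Preliminaries

Here subanalytic means globally subanalytic. We use four known facts.

**(F1) Lipschitz stratification** (Parusiński, 1988, Proposition 1.5; Parusiński, 1994; Nguyen and Valette, 2016; the notion is Mostowski's). Take a closed ball containing $Z$ and the members of $\mathcal A$ in its interior. There are compact subanalytic sets $\emptyset\ne X^0\subseteq\dots\subseteq X^{N-1}$ with the following properties, where $X^{-1}=\emptyset$ and $X^N=\mathbb R^N$.

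Each stratum $X^i\setminus X^{i-1}$ is empty or an $i$-dimensional manifold. The ball, $Z$ and the members of $\mathcal A$ are unions of connected components of strata.

For $p\in X^i\setminus X^{i-1}$, let $P_p$ be the orthogonal projection onto the tangent space, and put $P_p^\perp=\mathrm{Id}-P_p$. Let $\delta(p)=\operatorname{dist}(p,X^{i-1})$, or $1$ if $i=0$. Call a vector field $V$ *tangent* if $P_q^\perp V(q)=0$ for all $q$. Then every tangent vector $t$ at a point $p$ of the ball equals $V(p)$ for a tangent field on the ball with Lipschitz constant at most $C|t|/\delta(p)$.

This last statement is the extension property of Lipschitz stratifications, applied to the field equal to $t$ at $p$ and zero on $X^{i-1}$. For $p,p'$ in the same stratum it implies
$$\|P_p-P_{p'}\|\le C|p-p'|/\delta(p).\tag{3}$$

**(F2) Short paths** (Kurdyka, 1992). A compact subanalytic set is a finite union of compact subanalytic *pieces*, within each of which any two points $p,p'$ are joined by a path of length at most $C|p-p'|$.

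**(F3) Monomial charts.** Let $Y$ be a bounded subanalytic set carrying finitely many bounded subanalytic functions $f$. Then $Y$ is a finite union of sets $\sigma((0,1)^d)$, with $d$ varying and $\sigma$ analytic near $[0,1]^d$, such that each $f\circ\sigma$ is zero or a monomial times an analytic function with no zero on $[0,1]^d$. This is a form of Hironaka's rectilinearization theorem. See Bierstone and Milman (1988), or apply Aizenbud et al. (2024, Theorem 7.2) with induction on dimension.

**(F4) Integration** (Cluckers and Miller, 2011, 2012). A function is *constructible* if it is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. If $f(q,c)$ is constructible, some constructible function equals $\int f(q,c)\,dc$ wherever this integral converges absolutely.

Put $S=X^j\setminus X^{j-1}$ and $d_i=\operatorname{dist}(\cdot,X^i)$, with $d_{-1}=1$. Let $\pi_i$ be a subanalytic choice of nearest point in $X^i$.

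Fix $x\in Z\cap S$. Near $x$ we have $Z=S=X^j$, and $d_{j-1}$ is bounded away from zero. All estimates below are made in a small neighbourhood of $x$, with constants that may depend on $x$. Saying that a function is constructible will mean that it agrees near $x$ with a constructible function *that does not depend on $x$*. This is needed to make the exceptional set $B$ subanalytic.

Finally, let $\ell(u)=u\log(1/|u|)$, with $\ell(0)=0$. Let $\omega$ be the $C^3$ probability density proportional to $(1-|z|^2)_+^4$, and put $\omega_s(z)=s^{-N}\omega(z/s)$.

### A.2 Making a Gradient Tangent

**Lemma A.1.** *Fix $m$. For any $q_1,\dots,q_m$ in the ball there are tangent vectors $\xi_a$ at $q_a$ such that, uniformly,*
$$\xi_a=O(1),\qquad \xi_a-\xi_b=\ell(q_a-q_b)+O(|q_a-q_b|).$$

*Proof.* Apply (F3) to each product of $m$ strata within the ball. Use the functions $|q_a-q_b|$ and the coordinates of the corresponding unit vectors, set to zero when $q_a=q_b$.

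In a chart with coordinates $y$, the field $\xi=\sum_iy_i\log(1/y_i)\partial_i$ is bounded, and $\xi(y^\alpha)=y^\alpha\log(1/y^\alpha)$. A difference $u=q_a-q_b$ is either zero or $y^\alpha$ times a non-vanishing analytic vector. Hence $\xi(u)=\ell(u)+O(|u|)$. Take $\xi_a=\xi(q_a)$. ∎

Next is the $C^{1,1}$ case of Whitney's extension theorem, with a formula that preserves constructibility.

**Lemma A.2.** *Let $Y\supseteq X^j$ be compact and subanalytic, and put $d=\operatorname{dist}(\cdot,Y)$. Let $a:Y\to\mathbb R$ and $b:Y\to\mathbb R^N$ be constructible and satisfy, near $x$,*
$$b(p')-b(p)=O(|p'-p|),\qquad a(p')-a(p)-b(p)^T(p'-p)=O(|p'-p|^2).\tag{4}$$
*Then there is a function $h$ that is $C^{1,1}$ near $x$ and $C^2$ off $Y$, with $h=a$ and $\nabla h=b$ on $Y$. Both $h$ and $\nabla h$ are constructible. If $a=0$, then*
$$|\nabla h(q)|\le C\sup\{|b(p)|:p\in Y,\ |p-q|\le5d(q)\}.\tag{5}$$

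*Proof.* Let $T_c(q)=a(p)+b(p)^T(q-p)$, where $p$ is a subanalytic choice of nearest point to $c$ in $Y$. The kernel $\dot\omega_s=-s\partial_s\omega_s$ has integral zero. Define
$$M_s(q)=\int\omega_s(q-c)T_c(q)\,dc,$$
$$E_s(q)=\iint\omega_s(q-c)\,\dot\omega_s(q-c')\,\mathbf 1\{d(c)\le2s\}\,(T_{c'}-T_c)(q)\,dc\,dc'.$$
By (4), $\nabla^kE_s=O(s^{2-k})$ for $k\le2$ and small $s$. Moreover $E_s(q)=0$ for $s<d(q)/3$, while $E_s(q)=-s\partial_sM_s(q)$ for $s\ge d(q)$. So
$$h(q)=M_t(q)+\int_0^tE_s(q)\,\frac{ds}s\tag{6}$$
does not depend on the choice of small $t>d(q)$.

Replacing the lower limit by $\varepsilon$ gives $C^2$ functions $h_\varepsilon$ that converge to $h$ in $C^1$. To bound their Hessians at $q$, take $t=\max\{\varepsilon,2d(q)\}$. Subtracting the affine function $T_q$ shows that $\nabla^2M_t(q)=O(1)$. The scales contributing to the integral have $ds/s$-measure at most $\log6$. The Hessians are thus uniformly bounded, and $h$ is $C^{1,1}$. It is $C^2$ off $Y$, where small scales contribute nothing.

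Near a point $q\in Y$ we have $h_\varepsilon=M_\varepsilon$, whose value and gradient at $q$ tend to $a(q)$ and $b(q)$. Off $Y$, substitute $t=2d(q)$ in (6) and in its gradient. This gives (5), and (F4) gives constructibility. ∎

**Lemma A.3.** *Let $F$ be $C^1$ near $x$ with constructible gradient $v$, and let $\kappa\in\{0,1\}$. Suppose that for all $q,q'$ near $x$ there is a tangent field $V$, with Lipschitz constant $O(1)$, such that*
$$v(q)-v(q')=\kappa\,\ell(q-q')+V(q)+O(|q-q'|).\tag{7}$$
*Then there is a $C^{1,1}$ function $h$, vanishing on $S$ and $C^2$ off $X^{N-1}$, such that $\nabla(F-h)$ is tangent near $x$. Both $h$ and $\nabla h$ are constructible. If $v=0$ on $S$, then $\nabla h=0$ on $S$. If $P_q^\perp v(q)=o(|q-x|)$, then $\nabla h(q)=o(|q-x|)$.*

*Proof.* Subtracting a $C^{1,1}$ function preserves (7). We treat $i=j,\dots,N-1$ in turn, assuming that $v$ is already tangent on $X^{i-1}$ near $x$. For $i=j$ this is vacuous.

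*Step 1: the residual $b(p)=P_p^\perp v(p)$ is Lipschitz on $X^i$.* Take $p\in X^i\setminus X^{i-1}$ and $p'\in X^i$. Starting at $p_0=p$, let $p_{a+1}$ be a nearest point to $p_a$ in the union of the strata below that of $p_a$. Stop on reaching $S$. The chain stays near $x$, and $|p_{a+1}-p_a|=\delta(p_a)$.

Apply Lemma A.1 to the chain together with $p'$, and put $e=v-\kappa\xi$ at these points. Then $b=P^\perp e$, and for any two of the points
$$e(q)-e(q')=V(q)+O(|q-q'|).\tag{8}$$

We claim that $e(p_a)=W_a(p_a)+u_a$, where $W_a$ is a tangent field with Lipschitz constant $O(1)$ and $u_a=O(\delta(p_a))$. At the last point take $W_a=0$, since $e$ is bounded and $\delta$ is bounded below there. Suppose the claim holds for some $a\ge1$. As $p_a\in X^{i-1}$, the vector $e(p_a)$ is tangent, and hence so is $u_a$. By (F1) we can absorb $u_a$ into $W_a$. Then (8) gives the claim for $a-1$.

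Taking $a=0$ and using (8) once more,
$$b(p)=P_p^\perp u_0,\qquad b(p')=P_{p'}^\perp u_0+O(|p-p'|),\qquad u_0=O(\delta(p)).$$
If $p'\notin X^{i-1}$, the Lipschitz bound follows from (3). Otherwise it follows from $b(p')=0$ and $\delta(p)\le|p-p'|$.

*Step 2: removing the residual.* Let $\Gamma_1,\dots,\Gamma_m$ be the pieces of $X^i$ from (F2). If $i=j$, use the single piece $X^j$, which is a manifold near $x$. Put $Y_k=X^{i-1}\cup\Gamma_1\cup\dots\cup\Gamma_k$, and suppose that $b=0$ on $Y_{k-1}$.

We check (4) for the pair $(0,b)$ on $Y_k$. If $p$ or $p'$ lies in $Y_{k-1}$, then $b(p)=O(|p-p'|)$, which suffices. Otherwise join them by a short path $\zeta$ in $\Gamma_k$. Since $b(\zeta)^T\zeta'=0$ almost everywhere,
$$b(p)^T(p'-p)=\int\{b(p)-b(\zeta)\}^T\zeta'=O(|p-p'|^2).$$

Subtract the extension given by Lemma A.2. The new residual vanishes on $Y_k$, and is again Lipschitz by Step 1. After finitely many steps the gradient is tangent everywhere near $x$. The last two assertions follow inductively from $\nabla h=b$ on $Y_k\supseteq X^j$ and from (5). ∎

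### A.3 A Logarithmic Potential

Write $\pi=\pi_j$, $z=q-\pi(q)$, $r=|z|$ and $L=\log(1/r)$. Let $\gamma(t)=\frac14t^2\{2\log(1/t)+1\}$, so that $\gamma'(t)=t\log(1/t)$.

**Lemma A.4.** *There is a function $G$ that is $C^1$ near $x$ and $C^2$ off $X^{N-1}$, and whose gradient is tangent. Both $G$ and $\nabla G$ are constructible, and*
$$G=\gamma(r)+O(r^2),\qquad\nabla G=Lz+O(r),\qquad\nabla^2G\succeq LP^\perp_{\pi(q)}-C\,\mathrm{Id},\tag{9}$$
*the last holding off $X^{N-1}$.*

*Proof.* Let $p(q,s)=\pi_i(q)$, where $i\ge j$ is the least index with $d_i(q)\le s$. Define
$$H_s(q)=\frac12\int\omega_s(q-c)\,\big|P^\perp_{p(c,2s)}\{q-p(c,2s)\}\big|^2dc,\qquad F=\int_0^1H_s\,\frac{ds}s.$$
On the support of the integrand $|q-p(c,2s)|\le3s$, so $\nabla^kH_s=O(s^{2-k})$ for $k\le3$. Also $H_s$ vanishes near $q$ when $s<d_{N-1}(q)/3$. Thus $F$ is $C^1$, and $C^2$ off $X^{N-1}$. By (F4), $F$ and $\nabla F$ are constructible.

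*Step 1.* We show that, uniformly in $q$,
$$\int_0^1\big\|\nabla^2H_s(q)-P^\perp_{p(q,s)}\big\|\,\frac{ds}s=O(1).\tag{10}$$
Fix $i$, and write $p=\pi_i(q)$ and $\delta=d_{i-1}(q)$. It suffices to consider the scales $d_i(q)\le s\le c_1\delta$ for a small constant $c_1$. The scales not covered by any $i$ have bounded $ds/s$-measure. For $i=N$ the integrand vanishes, so assume $i<N$.

For $|c-q|\le s$, the point $p'=p(c,2s)$ equals $\pi_i(c)$, and $|p'-p|\le4s$. Let $s_k$ be the distance from $p$ to the piece $\Gamma_k$ of $X^i$. If $p'\in\Gamma_k$, then $s_k\le4s$, and a path of length $O(s)$ in $\Gamma_k$ joins $p'$ to a point at distance $s_k$ from $p$. For small $c_1$ this path avoids $X^{i-1}$. By (3),
$$|P_p^\perp(p'-p)|\le s_k+Cs^2/\delta,\qquad\|P_{p'}-P_p\|\le Cs/\delta.$$

Put $\epsilon(s)=s/\delta+\sum_k(s_k/s)\mathbf 1\{s_k\le4s\}$. The quadratics $\frac12|P_{p'}^\perp(\cdot-p')|^2$ and $\frac12|P_p^\perp(\cdot-p)|^2$ have $k$th derivatives at $q$ that differ by $O(\epsilon(s)s^{2-k})$, for $k\le2$. Since $\omega_s$ integrates to one, $\nabla^2H_s(q)=P_p^\perp+O(\epsilon(s))$. There are finitely many pieces, so $\int_0^\delta\epsilon(s)\,ds/s=O(1)$. This proves (10).

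*Step 2.* Let $u=q-q'$. For $s<|u|$ use $\nabla H_s=O(s)$, and for $s\ge|u|$ use Taylor's theorem with $\nabla^3H_s=O(1/s)$. With (10), this gives
$$\nabla F(q)-\nabla F(q')=\int_{|u|}^1P^\perp_{p(q,s)}u\,\frac{ds}s+O(|u|)=\ell(u)-\sum_{i\ge j}w_iP_{\pi_i(q)}u+O(|u|),\tag{11}$$
where $w_i=\log^+[d_{i-1}(q)/\max\{d_i(q),|u|\}]$.

Terms with $w_i\le\log2$ are $O(|u|)$. For any other term, $p=\pi_i(q)$ lies in $X^i\setminus X^{i-1}$, and $\delta(p)\ge d_{i-1}(q)/2$. By (F1) there is a tangent field with $V_i(p)=w_iP_pu$ and Lipschitz constant $O(w_i|u|/d_{i-1}(q))$. Because $t\log(1/t)$ is bounded on $(0,1]$, this constant is $O(1)$, and
$$V_i(q)-V_i(p)=O\{w_i|u|\,d_i(q)/d_{i-1}(q)\}=O(|u|).$$
Hence $F$ satisfies (7) with $\kappa=1$.

*Step 3.* For a base point $p\in S$, (11) becomes
$$\nabla F(q)-\nabla F(p)=P_p^\perp\ell(q-p)+O(|q-p|).\tag{12}$$
For $p'\in S$ we have $P_p^\perp(p'-p)=O(|p'-p|^2)$. So (12), together with its integral along the segment from $p$ to $p'$, shows that $(F,\nabla F)$ satisfies (4) on $S$. Subtract its extension from $F$, and then apply Lemma A.3.

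The resulting function $G$ has tangent gradient, vanishes with its gradient on $S$, and differs from $F$ by a $C^{1,1}$ function. Equation (12) with $p=\pi(q)$ gives the gradient estimate in (9), and integrating along $z$ gives the estimate for $G$. Finally, $p(q,s)=\pi(q)$ for $s\ge r$, and all the projections in (10) are positive semidefinite. This gives the Hessian bound. ∎

### A.4 Behaviour at Generic Points

Off $X^j$, define
$$\nu=z/r,\qquad a=\{G-\gamma(r)\}/r^2,\qquad b=(\nabla G-Lz)/r,\qquad w=(\nu,a,b).$$
Then $w$ is constructible, and by (9) it is bounded near every point of $Z\cap S$.

**Lemma A.5.** *There is a compact subanalytic set $B'$ of dimension less than $j$ with the following property. If $x\notin B'$, then for some $\beta>0$, at every $q\notin X^{N-1}$ near $x$ there are vectors $e_0,\dots,e_j$ such that:*

1. *$d\pi(e_1),\dots,d\pi(e_j)$ is an orthonormal basis of the tangent space at $\pi(q)$, and for $k\ge1$ we have $dr(e_k)=O(r)$ and $dw(e_k)=O(1)$;*
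2. *$d\pi(e_0)=0$, $dr(e_0)=1$ and $dw(e_0)=O(r^{\beta-1})$.*

*Proof.* Write each subanalytic function in the formula for $w$ as a ratio of bounded ones. Apply (F3) to these, to $r$ and to the coordinates of $\pi$, on the ball with $X^j$ removed.

For each chart $\sigma$ and index set $J$, consider the points $y\in[0,1]^d$ with $y_J=0$ at which the vectors $\partial_k(\pi\circ\sigma)$, $k\notin J$, have rank less than $j$. Let $B'$ be the union of the images of these sets under the analytic extensions of $\pi\circ\sigma$. It is compact and subanalytic, and the rank bound gives $\dim B'<j$.

Let $x\notin B'$. By compactness it suffices to work near one point $\bar y$ of a closed cube with $\sigma(\bar y)=x$. Put $J=\{i:\bar y_i=0\}$. Near $\bar y$ there is a finite expansion
$$w\circ\sigma=y_J^{-m}\sum_la_l(y)(\log y_J)^l,$$
with multi-indices $m,l$ and analytic coefficients $a_l$.

Let one variable $y_i$, $i\in J$, tend to zero. Boundedness forces the coefficient of $y_i^t(\log y_i)^{l_i}$ in the sum to vanish if $t<m_i$, or if $t=m_i$ and $l_i>0$. Monomials in the other logarithms are linearly independent over analytic functions, as one sees by comparing leading terms one variable at a time. Hence $a_l$ is divisible by $y_J^m\prod_{i:l_i>0}y_i$. It follows that
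$$\partial_k(w\circ\sigma)=O(1)\quad(k\notin J),\qquad y_i\partial_i(w\circ\sigma)=O(y_i^{1/2})\quad(i\in J).$$

Also $r\circ\sigma$ is $y^\alpha$ times a non-vanishing analytic function, so $\partial_kr=O(r)$ for $k\notin J$. As $x\notin B'$, bounded combinations of these $\partial_k$ are mapped by $\pi\circ\sigma$ to an orthonormal tangent basis. Their images under $d\sigma$ are $e_1,\dots,e_j$.

Since $r$ vanishes at $\bar y$, some $i\in J$ has $\alpha_i>0$. Among these choose the one with $y_i$ smallest, so that $y_i=O(r^{1/|\alpha|})$. Add to $y_i\partial_i$ a combination of the $\partial_k$, $k\notin J$, with coefficients $O(y_i)$, so that the resulting vector $\xi$ annihilates $\pi\circ\sigma$. Then $\xi(r)=r\{\alpha_i+O(y_i)\}$ and $\xi(w)=O(y_i^{1/2})$. Take $e_0=d\sigma(\xi)/\xi(r)$. ∎

### A.5 Completion of the Proof

Put $B=Z\cap(X^{j-1}\cup B')$. Then $Z\setminus B$ is open in $S$. Fix $x\in Z\setminus B$.

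*Forming the cusp.* Define $\psi=\gamma^{-1}(G)$ near $x$. Off $S$, write $\psi=rm$ and $\epsilon=1/L$. The equation $\gamma(\psi)=G$ becomes
$$m^2\{2+\epsilon(1-2\log m)\}=2+\epsilon(1+4a).$$
By the implicit function theorem, $m=1+O(\epsilon)$ is a smooth function of $(\epsilon,a)$. Therefore
$$\nabla\psi=\frac{\nu+\epsilon b}{m(1-\epsilon\log m)}=\nu+O(\epsilon)$$
is a smooth function of $(\epsilon,w)$.

Put $\eta=1/(rL^2)$. Then $d\epsilon=\eta\,dr$ and $r^{\beta-1}=O(\eta)$. Off $X^{N-1}$, Lemma A.5 gives
$$\nabla^2\psi\,e_k=O(1),\quad d\psi(e_k)=O(r)\quad(k\ge1),$$
$$\nabla^2\psi\,e_0=O(\eta),\quad d\psi(e_0)=1+o(1).$$

Differentiating $q=\pi(q)+r\nu$ shows that $e_k=d\pi(e_k)+O(r)$ for $k\ge1$, and that $e_0=\nu+o(1)$. So any vector $t$ can be written as $t=t_1+\alpha e_0+t_2$, with every term $O(|t|)$. Here $t_1$ is in the span of $e_1,\dots,e_j$, while $t_2$ is normal to $S$ at $\pi(q)$ and satisfies $d\psi(t_2)=0$. By (9),
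$$t_2^T\nabla^2\psi\,t_2=\frac{t_2^T\nabla^2G\,t_2}{\gamma'(\psi)}\ge\frac{|t_2|^2}{2r}.$$
Combining these bounds, and using $r\eta^2\le\eta$,
$$t^T\nabla^2\psi\,t\ge-C|t|^2-C\eta\alpha^2-C\eta|\alpha||t_2|+\frac{|t_2|^2}{2r}\ge-C|t|^2-C'\eta\alpha^2.$$
Since $\alpha=O(|d\psi(t)|+r|t|)$ and $\eta r^2\le1$, we obtain
$$\nabla^2\psi\succeq-C\,\mathrm{Id}-C\eta\,\nabla\psi\nabla\psi^T.\tag{13}$$

*Restoring semiconvexity.* The weight $\eta$ is integrable in $r$ at zero, so the last term of (13) can be removed without losing the cusp. Let
$$g(t)=t+\Lambda\int_0^t\frac{du}{\log(1/u)}.$$
Then $g'(0+)=1$, and $g''(\psi)\ge\Lambda\eta/2$ near $x$. Take $\Lambda=4C$, and shrink the neighbourhood until $g'(\psi)\le2$. By (13), $\nabla^2g(\psi)\succeq-2C\,\mathrm{Id}$ off $X^{N-1}$.

Lines that meet $X^{N-1}$ in finitely many points are dense. On such a line, $g(\psi)+C|q|^2$ is convex between these points. At each of them, $g(\psi)$ is either $C^1$ or, on $S$, attains its minimum value zero. So the function is convex along the line near $x$, and by continuity it is convex near $x$. Thus $g(\psi)$ is semiconvex, equals $\{1+o(1)\}r$, and has tangent gradient off $S$.

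*Localizing.* Apply Lemma A.1 to the pair $q,x$. By (F1) we have $P_q^\perp\xi_x=O(|q-x|)$, so $P_q^\perp\ell(q-x)=O(|q-x|)$. Hence $P_q^\perp(q-x)=o(|q-x|)$.

Lemma A.3, applied with $\kappa=0$ to $|q-x|^2$, now gives a $C^{1,1}$ function $f=\{1+o(1)\}|q-x|^2$ with tangent gradient. (This function may depend on $x$, since $B$ has already been chosen.) Let $\chi\ge0$ be smooth, equal to one near zero, and of sufficiently small support. Set
$$\varphi=\chi(f)\,g(\psi)$$
near $x$, and $\varphi=0$ elsewhere. This function is semiconvex, has the required support, and satisfies properties 1 and 2. Its gradient is a combination of $\nabla f$ and $\nabla G$, so it is tangent to the strata, and hence to every member of $\mathcal A$. ∎
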